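\documentclass{article}
\usepackage{amsmath,amsfonts}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}
\title{The Modulus of a Stationary Maxwell-Dirac Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Radford's theorem on isolated, stationary solutions
$\psi=e^{-iEt}\phi$ of the Maxwell-Dirac equations. Writing $\phi$ as its
modulus times a unit spinor leads to two scalar identities, one of which is a
Schr\"odinger equation for $|\phi|$. Together with the maximum principle they
show that
\begin{itemize}
\item the energy satisfies $|E|\leq m$;
\item for $|E|<m$ the field $\phi$ is exponentially small at infinity;
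\item for $|E|=m$ the system is asymptotically static, and a non-zero total
charge forces $|\phi|$ to be comparable to $|x|^{-3/4}e^{-c\sqrt{|x|}}$, with
an explicit $c>0$.
\end{itemize}
The last estimate was previously obtained under an additional hypothesis on the
current, which we do not need.
\end{abstract}

\section{Introduction}

A Dirac field $\psi$ of mass $m>0$ and charge $e\neq0$, coupled to its own
electromagnetic potential $A_\mu$, obeys the Maxwell-Dirac equations
\begin{gather}
\gamma^\mu(\partial_\mu-ieA_\mu)\psi+im\psi=0,\label{dirac}\\
\partial^\mu(\partial_\mu A_\nu-\partial_\nu A_\mu)=-4\pi ej_\nu,\qquad
j^\nu=\bar\psi\gamma^\nu\psi.\label{maxwell}
\end{gather}
Stationary solutions, $\psi=e^{-iEt}\phi(x)$, have been constructed by Esteban,
Georgiev and S\'er\'e \cite{EGS} and by Comech and Stuart \cite{CS}, among
others. Radford and Booth \cite{RB} introduced the class of {\em isolated}
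systems, on which conditions are imposed only outside a ball. For a version of
this class Radford \cite{R} gave the following theorem. Its terms are defined in
\S3 and \S6, and $r=|x|$.

\medskip
\noindent{\bf Main Theorem} {\em Every isolated, stationary Maxwell-Dirac system
has the following properties.

\noindent{\rm(i)} The energy is not an embedded eigenvalue, that is, $|E|\leq m$.

\noindent{\rm(ii)} When $|E|<m$ we have $\phi=O(e^{-cr})$ for some $c>0$.

\noindent{\rm(iii)} When $|E|=m$ the system is asymptotically static. If in
addition its total charge is not zero, then $\phi=O(e^{-c\sqrt r})$ for some
$c>0$.}
\medskip

Decay in $\sqrt r$ is what ``exponential decay'' means for $|E|=m$ in \cite{R},
and a matching lower bound shows that it cannot be improved.

The proof in \cite{R}, which is the only one we know of, works with the
components of the Dirac equation in a null tetrad. Its longest part concerns the
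decay in (iii), and rests on asymptotic expansions of the tetrad and of a phase
angle. That part assumes that the system approaches a static one at a rate
$\kappa>1$, whereas the rate derived there from $|E|=m$ is only $\kappa<\frac12$.

We write instead $\phi=fz$, with $f=|\phi|$ the ordinary Hermitian length. We
multiply the Dirac equation and its square by $z^\dagger$ and take real parts.
For an isolated system the outcome is
\[
m\,z^\dagger\gamma^0z=E+O(r^{-1+\epsilon}),\qquad
\Delta f=\left[m^2-E^2-2eEA^0+O(r^{-2+\epsilon})\right]f.
\]
The first relation gives (i) and asymptotic staticity. In the second, all the
spinor structure is confined to an error smaller than the Coulomb term, so decay
follows by comparison with radial functions. No tetrad, expansion of the spinor
or hypothesis on $\kappa$ is needed, and no result of \cite{R} is assumed.

The ingredients have earlier sources. The first relation is Radford's limit
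formula for $E/m$, and the identity we derive it from is one of the Gordon
decompositions (see Fabbri \cite{F}). The use of the squared equation and the
maximum principle for this problem is also from \cite{R}; the proof of lemma 3
there finds a scalar equation for the invariant density when $\kappa>1$. Our
equation for $f$ comes from the computation behind Madelung's transformation
\cite{M} and Kato's inequality \cite{K}, with the non-negative term retained.
Comparison arguments for the square root of a density are due to M. and
T. Hoffmann-Ostenhof \cite{HH}. For Schr\"odinger operators at threshold the
profile $r^{-3/4}e^{-c\sqrt r}$ appears in their work with Simon \cite{HHS}, and
barriers like those of \S7 are used by Hundertmark, Jex and Lange \cite{HJL}.

In \S2 we fix notation, and in \S3 we define isolated systems and prove the two
relations above. Part (i) is proved in \S4, part (ii) in \S5, and part (iii) in
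\S6 and \S7. Two supplements, proposition \ref{prop:der} and theorem
\ref{thm:sharp}, give the decay of derivatives and the two-sided bound. Some
closing comments are made in \S8.

\section{The Stationary Equations}

Let $\sigma_k$ be the Pauli matrices. We use the chiral representation
\[
\beta=\gamma^0=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
\alpha^k=\gamma^0\gamma^k=\begin{pmatrix}-\sigma_k&0\\0&\sigma_k\end{pmatrix},
\quad\Sigma^k=\begin{pmatrix}\sigma_k&0\\0&\sigma_k\end{pmatrix}.
\]
These matrices are Hermitian. The four matrices $\beta,\alpha^k$ anticommute and
have square $I$, and $\alpha^1\alpha^2=i\Sigma^3$ (and cyclically).

Suppose that $\psi=e^{-iEt}\phi$, with $E$ real and with $\phi$ and $A^\mu$
independent of $t$. Put ${\bf A}=(A^1,A^2,A^3)$, ${\bf B}=\curl{\bf A}$ and
$D=\nabla+ie{\bf A}$. Then (\ref{dirac}) and (\ref{maxwell}) read
\begin{gather}
(-i\alpha\cdot D+m\beta)\phi=(E+eA^0)\phi,\label{D}\\
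\Delta A^0=4\pi e|\phi|^2,\qquad\curl{\bf B}=-4\pi e\,{\bf j},\qquad
{\bf j}=\phi^\dagger\alpha\phi.\label{M}
\end{gather}
Since $[D_1,D_2]=ieB^3$ (and cyclically), the operator on the left of (\ref{D})
has square $-D^2+e\Sigma\cdot{\bf B}+m^2$, where $D^2=\sum_kD_k^2$. Applying that
operator to both sides of (\ref{D}) therefore gives
\begin{equation}
D^2\phi=\left[m^2-(E+eA^0)^2+e\Sigma\cdot{\bf B}
+ie\,\alpha\cdot\nabla A^0\right]\phi.\label{KG}
\end{equation}

\section{Isolated Systems and the Modulus}

Let $\Omega_\rho=\{x\in\mathbb R^3:r>\rho\}$, with $\rho>0$. As in \cite{B}, a
function $g$ belongs to $W^{k,2}_\delta(\Omega_\rho)$ if
$r^{-\delta+n-3/2}\nabla^ng\in L^2(\Omega_\rho)$ for $0\leq n\leq k$. Put
$g_L(y)=g(Ly)$ on the shell $S=\{1<|y|<2\}$. The square of the norm of $g$ is then
comparable to
\begin{equation}
\sum_{L=\rho,\,2\rho,\,4\rho,\ldots}L^{-2\delta}\|g_L\|^2_{H^k(S)}.\label{dyadic}
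\end{equation}
So the Sobolev embedding $H^2(S)\subset C(\bar S)$ gives
$\nabla^ng=O(r^{\delta-n})$ for $n\leq k-2$.

We use the definition of \cite{R}, with the standing conventions of that paper
(non-degeneracy and a time-independent potential) written into it.

\begin{definition}\label{def:iso}
A solution of (\ref{dirac}) and (\ref{maxwell}) is stationary and isolated if, in
some gauge and on some $\Omega_\rho$, it has the form considered in \S2 with
\[
\phi=\sqrt R\,\xi,\qquad
\xi=\begin{pmatrix}e^{i\chi/2}o_A\\ e^{-i\chi/2}\bar\iota^{\dot A}\end{pmatrix},
\qquad\iota^Ao_A=1,
\]
where $\chi$ is real, $R>0$ almost everywhere, and
\[
\sqrt R\in W^{3,2}_{-\tau}(\Omega_\rho),\qquad
\xi\in W^{3,2}_\epsilon(\Omega_\rho),\qquad
A^\mu\in W^{2,2}_{-1+\epsilon}(\Omega_\rho)
\]
for some $\tau>\frac32$ and every $\epsilon>0$.
\end{definition}

From now on we consider such a system. All $O$-estimates refer to $r\to\infty$,
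and those containing $\epsilon$ hold for every $\epsilon>0$.

The current is $j^\mu=2Ru^\mu$, where $u^0=\frac12|\xi|^2$ and
${\bf u}=\frac12\xi^\dagger\alpha\xi$. (In the notation of \cite{R},
$\sqrt2\,u^\mu=l^\mu+n^\mu$.) We need the normalisation $\iota^Ao_A=1$ only through
the standard identities
\begin{equation}
\xi^\dagger\beta\xi=2\cos\chi,\qquad u^0=\sqrt{1+|{\bf u}|^2},\label{alg}
\end{equation}
which are checked in the appendix. In particular $|\xi|^2\geq2$, so we may write
\[
\phi=fz,\qquad f=|\phi|=\sqrt R\,|\xi|,\qquad z=\xi/|\xi|.
\]
Both $f$ and $z$ lie in $H^3_{\rm loc}\subset C^1$, and
$|\nabla z|\leq|\nabla\xi|$. The Sobolev embedding now gives
\begin{equation}
|\phi|+r|\nabla\phi|=O(r^{-\tau+\epsilon}),\qquad
A^\mu=O(r^{-1+\epsilon}),\qquad Dz=O(r^{-1+\epsilon}).\label{basic}
\end{equation}

Our first lemma contains all that the Main Theorem needs from the Maxwell
equations ({\em cf} lemma 1 of \cite{R}).

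\begin{lemma}\label{lem:max}
{\rm(a)} The field ${\bf B}$ is locally bounded, and ${\bf B}=O(r^{-2+\epsilon})$.

\noindent{\rm(b)} If $f^2=O(r^{-3-\delta})$ with $0<\delta<1$, then
$A^0=q_0/r+O(r^{-1-\delta})$ for a constant $q_0$.
\end{lemma}
By (\ref{basic}) the hypothesis of (b) holds for some $\delta$. The number
$q_0=\lim rA^0$ is the {\em total charge} of the system.

\medskip
\noindent{\em Proof}. (a) By (\ref{M}) and (\ref{basic}),
$\Delta{\bf B}=4\pi e\curl{\bf j}$ is continuous and $O(r^{-4})$. On a ball $K$ in
$\Omega_\rho$, of centre $x$ and radius $d$, subtract from ${\bf B}$ the Newtonian
potential of $\Delta{\bf B}$ and apply the mean value property to the harmonic
remainder. This gives
\[
|{\bf B}(x)|\leq C\Big(d^{-3/2}\|{\bf B}\|_{L^2(K)}+d^2\sup_K|\Delta{\bf B}|\Big),
\]
and hence local boundedness. For $d=r/2$ the right side is $O(r^{-2+\epsilon})$,
because ${\bf B}\in W^{0,2}_{-2+\epsilon}$.

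(b) The function $N(x)=-e\int_{\Omega_\rho}f(y)^2|x-y|^{-1}dy$ satisfies
\[
\left|N(x)+\frac er\int_{\Omega_\rho}f^2\right|\leq
C\int_{\mathbb R^3}\left|\frac1{|x-y|}-\frac1{|x|}\right|
\frac{dy}{|y|^{3+\delta}}=C'r^{-1-\delta}.
\]
The integral converges at $0$ since $\delta<1$ and at infinity since $\delta>0$,
and its dependence on $x$ follows by rotation and scaling. By (\ref{M}), $A^0-N$
is harmonic on $\Omega_\rho$. It tends to zero, so its expansion in spherical
harmonics has the form $c/r+O(r^{-2})$.\hfill$\Box$

\medskip
We come to the two relations on which everything rests.

\begin{lemma}\label{lem:key}
The modulus $f$ is positive on $\Omega_\rho$, and
\begin{gather}
m\,z^\dagger\beta z=E+O(r^{-1+\epsilon}),\label{first}\\
\Delta f=Qf,\quad\mbox{where}\quad Q=m^2-E^2-2eEA^0+O(r^{-2+\epsilon}).
\label{second}
\end{gather}
\end{lemma}
Here and below we use the following textbook result.

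\medskip
\noindent{\bf Maximum Principle} (\cite{GT}, theorems 8.1 and 8.19) {\em Let
$P\geq0$ be bounded on a bounded domain $G$, and let $w\in H^1(G)\cap C(\bar G)$
satisfy $\Delta w\geq Pw$ weakly. Then $w\leq\max(0,\max_{\partial G}w)$. If $w$
attains a non-negative maximum inside $G$, it is constant.}

\medskip
\noindent{\em Proof of lemma \ref{lem:key}}. Differentiating $z^\dagger z=1$ once
and then twice gives
\[
\re(z^\dagger Dz)=0,\qquad\re(z^\dagger D^2z)=-|Dz|^2.
\]
Substitute $D^2\phi=(\Delta f)z+2\nabla f\cdot Dz+fD^2z$ in (\ref{KG}), multiply
by $z^\dagger$ and take the real part. The anti-Hermitian term
$ie\,\alpha\cdot\nabla A^0$ drops out, and we are left with $\Delta f=Qf$ almost
everywhere, where
\[
Q=m^2-(E+eA^0)^2+|Dz|^2+e\,z^\dagger(\Sigma\cdot{\bf B})z.
\]
By (\ref{basic}) and lemma \ref{lem:max}(a), $Q$ is locally bounded and has the
form (\ref{second}).

Next, $w=-f\leq0$ satisfies $\Delta w\geq|Q|w$. If $f$ vanished at a point it
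would, by the maximum principle, vanish on a ball. As $R>0$ almost everywhere, we
conclude that $f>0$.

Finally, treat (\ref{D}) in the same way as (\ref{KG}). The term
$-iz^\dagger(\alpha\cdot\nabla f)z$ is imaginary, so after division by $f$ the real
part is
\[
\im(z^\dagger\alpha\cdot Dz)+m\,z^\dagger\beta z=E+eA^0.
\]
With (\ref{basic}) this is (\ref{first}).\hfill$\Box$

\medskip
We shall exploit (\ref{second}) by the usual comparison argument.

\begin{lemma}\label{lem:comp}
Suppose that, for large $r$, the functions $g$ and $h$ are positive and $C^1$,
and satisfy $\Delta g\geq Pg$ and $\Delta h\leq Ph$ weakly, with $P\geq0$ bounded.
If $g\to0$ at infinity, then $g=O(h)$.
\end{lemma}
{\em Proof}. Fix a large $r_0$, and choose $C>0$ with $g\leq Ch$ on $r=r_0$. The
maximum principle gives $g-Ch\leq\max_{r=r_1}g$ on $r_0<r<r_1$. Now let
$r_1\to\infty$.\hfill$\Box$

\section{Absence of Embedded Eigenvalues}

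\begin{theorem}\label{thm:E}
An isolated, stationary system satisfies
\begin{equation}
\frac{\cos\chi}{\sqrt{1+|{\bf u}|^2}}=\frac Em+O(r^{-1+\epsilon}).\label{limit}
\end{equation}
Consequently $|E|\leq m$.
\end{theorem}
{\em Proof}. By (\ref{alg}) the left side equals $z^\dagger\beta z$, so
(\ref{limit}) is (\ref{first}). The left side lies in $[-1,1]$, and therefore so
does its limit.\hfill$\Box$

\section{Decay for $|E|<m$, and Regularity}

\begin{theorem}\label{thm:gap}
If an isolated, stationary system has $|E|<m$, then $\phi=O(e^{-kr}/r)$ whenever
$0<k<\sqrt{m^2-E^2}$.
\end{theorem}
{\em Proof}. Since $Q\to m^2-E^2$, we have $\Delta f\geq k^2f$ for large $r$. The
function $h=e^{-kr}/r$ solves $\Delta h=k^2h$. Apply lemma \ref{lem:comp} with
$g=f$ and $P=k^2$.\hfill$\Box$

\medskip
This proves part (ii). Statements about higher derivatives depend on the gauge.
In the Lorenz gauge, which is the one adopted in \cite{R}, the derivatives inherit
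the decay of $\phi$, both here and in \S7.

\begin{proposition}\label{prop:der}
If an isolated, stationary system has $\nabla\cdot{\bf A}=0$, then $\phi$ and
$A^\mu$ are smooth on $\Omega_\rho$, and for each $n$
\[
|\nabla^n\phi(x)|\leq C_n\sup_{|y-x|\leq1}|\phi(y)|\qquad(r\geq\rho+2).
\]
\end{proposition}
{\em Proof}. The equations take the form $\Delta A^\mu=4\pi ej^\mu$ and
$\alpha\cdot\nabla\phi=M\phi$, where the matrix $M$ is an affine function of the
$A^\mu$. Both left sides are elliptic with constant coefficients, and $H^k$ of a
ball is an algebra for $k\geq2$. Interior estimates thus turn an $H^k$ bound for
$(\phi,A^\mu)$ on a ball into an $H^{k+1}$ bound on a smaller ball. This gives
smoothness. The initial $H^2$ bound is uniform over unit balls, so each derivative
of $M$ is bounded on $r\geq\rho+1$. The interior estimates for the linear equation
$\alpha\cdot\nabla\phi=M\phi$ then bound $|\nabla^n\phi(x)|$ by a fixed multiple of
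the $L^2$ norm of $\phi$ on the unit ball about $x$.\hfill$\Box$

\section{Asymptotically Static Behaviour for $|E|=m$}

A system is static when ${\bf u}=0$. The asymptotic version of this condition,
definition 3 of \cite{R}, is as follows.

\begin{definition}
A system is asymptotically static, with rate $\kappa>0$ and index $s$, if
${\bf u}\in W^{s,2}_{-\kappa}(\Omega_\rho)$ for some $\rho$.
\end{definition}

\begin{theorem}\label{thm:static}
An isolated, stationary system with $|E|=m$ has ${\bf u}=O(r^{-1/2+\epsilon})$.
It is asymptotically static with each index $s=0,1,2$ and any rate
$\kappa<(3-s)/6$.
\end{theorem}
{\em Proof}. Taking absolute values in (\ref{limit}) gives
$(1+|{\bf u}|^2)^{-1/2}\geq1-Cr^{-1+\epsilon}$. Hence
$|{\bf u}|^2=O(r^{-1+\epsilon})$, which proves the first claim and the case $s=0$.

For the other indices, note that $\|{\bf u}_L\|_{H^3(S)}=O(L^\epsilon)$, since
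${\bf u}$ is quadratic in $\xi$ and $H^3(S)$ is an algebra. By the standard
interpolation inequality,
\[
\|{\bf u}_L\|_{H^s(S)}\leq
C\|{\bf u}_L\|_{L^2(S)}^{1-s/3}\|{\bf u}_L\|_{H^3(S)}^{s/3}
=O(L^{-(3-s)/6+\epsilon}).
\]
So the sum (\ref{dyadic}) converges for $k=s$ and $\delta=-\kappa$.\hfill$\Box$

\medskip
\noindent{\em Remark}. Neither the Main Theorem nor theorem 4 of \cite{R}
specifies $s$ or $\kappa$. The proof given there asserts $s=2$ together with any
$\kappa<\frac12$. We obtain that index and that rate separately; their combination
is neither claimed nor needed here.

\section{Decay of Charged Systems with $|E|=m$}

Let $|E|=m$ and $q_0\neq0$. By (\ref{second}) and lemma \ref{lem:max}(b),
\begin{equation}
Q=\frac br+O(r^{-1-\delta}),\qquad b=-2eEq_0\neq0,\label{coul}
\end{equation}
for every $\delta\in(0,1)$ such that $f^2=O(r^{-3-\delta})$. We know that there is
at least one such $\delta$.

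\begin{theorem}\label{thm:edge}
An isolated, stationary system with $|E|=m$ and $q_0\neq0$ has $b>0$, and
$\phi=O(e^{-a\sqrt r})$ with $a=\sqrt b$.
\end{theorem}
{\em Proof}. If $b<0$, then $\Delta f\leq0$ for large $r$. Lemma \ref{lem:comp},
with $g=1/r$, $h=f$ and $P=0$, gives $1/r=O(f)$, contrary to (\ref{basic}). So
$b=a^2>0$. For $h=e^{-a\sqrt r}$ and large $r$ we have
\[
\frac{\Delta h}h=\frac{a^2}{4r}-\frac{3a}{4r^{3/2}}\leq Q.
\]
Lemma \ref{lem:comp}, with $g=f$ and $P=Q$, gives $f=O(h)$.\hfill$\Box$

\medskip
The proof of the Main Theorem is now complete. One more comparison yields the
two-sided bound of theorem 5 of \cite{R}, without its hypotheses $\kappa>1$ and
$s=3$.

\begin{theorem}\label{thm:sharp}
Under the assumptions of theorem \ref{thm:edge}, define $\lambda>0$ by
$\lambda^2=-eEq_0/m^2$. There are constants $C_1,C_2>0$ such that, for large $r$,
\[
C_1\,r^{-3/2}e^{-4\sqrt2\,m\lambda\sqrt r}<R<|\phi|^2<
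C_2\,r^{-3/2}e^{-4\sqrt2\,m\lambda\sqrt r}.
\]
\end{theorem}
{\em Proof}. By theorem \ref{thm:edge} we may take $\delta=\frac78$ in
(\ref{coul}). Put
\[
w_\pm=r^{-3/4}\exp\left(-2a\sqrt r\pm r^{-1/4}\right),\qquad
\theta=\frac{w_\pm'}{w_\pm}=-\frac a{r^{1/2}}-\frac3{4r}\mp\frac1{4r^{5/4}}.
\]
In $\Delta w_\pm/w_\pm=\theta^2+\theta'+2\theta/r$ the coefficient of $r^{-3/2}$ is
$\frac32a+\frac12a-2a=0$. Thus
\[
\frac{\Delta w_\pm}{w_\pm}=\frac{a^2}r\pm\frac a{2r^{7/4}}+O(r^{-2}),
\quad\mbox{while}\quad Q=\frac{a^2}r+O(r^{-15/8}).
\]
So $\Delta w_+\geq Qw_+$ and $\Delta w_-\leq Qw_-$ for large $r$, and lemma
\ref{lem:comp} gives $w_+=O(f)$ and $f=O(w_-)$. Hence $f^2$ lies between two
positive multiples of $r^{-3/2}e^{-4a\sqrt r}$. It remains to note that
$a=\sqrt2\,m\lambda$, and that $f^2/R=2u^0\to2$ by theorem
\ref{thm:static}.\hfill$\Box$

\section{Discussion}

The argument is short because definition \ref{def:iso} makes the direction of the
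spinor vary slowly, $Dz=O(r^{-1+\epsilon})$. This excludes oscillation at infinity
from the outset. Without such a hypothesis, the study of embedded eigenvalues and
of lower bounds for Dirac operators calls for deeper tools, such as Carleman
estimates; see \cite{BG} and \cite{C}.

Theorems \ref{thm:E} to \ref{thm:sharp} use no gauge condition and no information
from the ball $r\leq\rho$. The Maxwell equations enter them through lemma
\ref{lem:max} alone. They therefore also hold for a Dirac field in a prescribed
potential, provided that the conditions of definition \ref{def:iso} hold, that
${\bf B}$ is as in lemma \ref{lem:max}(a), and that $A^0=q_0/r+O(r^{-2+\epsilon})$.

\section*{Appendix: Two Spinor Identities}

We verify (\ref{alg}). Let $p,q\in\mathbb C^2$ be the upper and lower halves of
$\xi$. Then $q^\dagger p=e^{i\chi}\iota^Ao_A=e^{i\chi}$, so
$\xi^\dagger\beta\xi=2\re(q^\dagger p)=2\cos\chi$. Also
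\[
2u^0=|p|^2+|q|^2,\qquad2{\bf u}=q^\dagger\sigma q-p^\dagger\sigma p.
\]
For any $p,q\in\mathbb C^2$, the expansion
$2pp^\dagger=|p|^2I+(p^\dagger\sigma p)\cdot\sigma$ gives
\[
(p^\dagger\sigma p)\cdot(q^\dagger\sigma q)=2|q^\dagger p|^2-|p|^2|q|^2,
\]
and in particular $|p^\dagger\sigma p|=|p|^2$. It follows that
$(u^0)^2-|{\bf u}|^2=|q^\dagger p|^2=1$.

\end{document}
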